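\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath}
\usepackage{enumerate}
\usepackage[a4paper,left=3cm,right=3cm,top=2.5cm,bottom=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}{Assumption}[section]
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\X}{\mathfrak{X}}

\begin{document}

\title[A direct proof of Kato's perturbation theorem]{A direct proof of Kato's
perturbation theorem for non-densely defined operators}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of Tyran-Kami\'nska's extension of Kato's perturbation
theorem to non-densely defined operators on abstract AL spaces. The generator is
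defined by an explicit formula, its resolvent is found by solving a recursion,
and the Hille--Yosida theorem is applied once, with no approximating generators
or semigroups. The formula also describes the domain of the generator for
problems with perturbed boundary conditions.
\end{abstract}

\maketitle

\section{Introduction}

Many stochastic models, such as Markov chains and piecewise deterministic Markov
processes, describe a motion interrupted by random jumps. The density of such a
process formally solves
\[
u'(t)=\A u(t)+\B u(t),
\]
where $\A$ accounts for the motion and for the mass removed by jumps, and the
positive operator $\B$ puts this mass back. If infinitely many jumps can occur in
finite time, then neither $\A+\B$ nor its closure need generate a semigroup.
Kato \cite{kato} showed that a suitable extension does, provided that $\A$
generates a substochastic semigroup and $\A+\B$ creates no mass. Jumps may also
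be forced at the boundary of the state space. This leads to problems of the form
\begin{equation}\label{e:bvp}
u'(t)=Au(t)+Bu(t),\quad \Psi_0u(t)=\Psi u(t),\quad t>0,
\end{equation}
studied by Greiner \cite{greiner} for $B=0$ and bounded $\Psi$, and by
Gwi\.zd\.z and Tyran-Kami\'nska \cite{GTK} for positive unbounded $B$ and $\Psi$.
When the boundary condition is made a component of the operator, the domain
ceases to be dense. Tyran-Kami\'nska \cite[Theorem 2.1]{TK} extended Kato's
theorem to this situation, and it is her theorem that we prove here.

The proof in \cite{TK} follows the scheme of \cite{kato}, as do the proofs for
densely defined operators in \cite{voigt,thiemevoigt,BA,ALM}. One first obtains
a semigroup from $\A+r\B$ for each $r<1$, by the theorem of Hille and Yosida, of
Miyadera, or of Desch. One then lets $r\uparrow1$, shows that the limit is a
strongly continuous semigroup, and identifies its resolvent with
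\begin{equation}\label{e:series}
\sum_{n=0}^\infty R(\lambda,\A)(\B R(\lambda,\A))^n ;
\end{equation}
see \cite[Section 2.1]{ALM} for a full account. The scheme can be shortened by
taking the limit in the resolvents and recovering an operator from the resulting
pseudo-resolvent as in \cite[Section III.4]{EN}, but the operators $\A+r\B$ and
the limit remain. The treatment closest to ours is that of Siemon, Holevo and
Werner \cite[Section II]{SHW}, who start from \eqref{e:series}, following Davies
\cite{davies}. Their proof, presented as a sketch, gives the convergence, the
norm bound and the minimality of the series, but does not verify that its sums
for different $\lambda$ are resolvents of one operator.

We avoid this verification by writing the operator down. It is
\begin{equation}\label{e:idea}
\G\Bigl(\sum_{n=0}^\infty u_n\Bigr)=\sum_{n=0}^\infty(\A u_n+\B u_{n-1}),
\qquad u_{-1}=0,
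\end{equation}
with both series absolutely convergent. The formula contains no $\lambda$, the
extension property is the case of a single term, and the equation
$\lambda u-\G u=f$ becomes a recursion whose solution is \eqref{e:series}. Thus
the operators $\A+r\B$, the passage to the limit, the resolvent identity and the
theory of pseudo-resolvents are all dispensed with.

Several ingredients are old. The telescoping estimate in Step 1 below is the
standard one in this subject; see \cite{kato,ALM,SHW,TK}. Sorting the mass by
the number of jumps goes back to Feller \cite{feller} and underlies the
Dyson--Phillips expansion \cite{ALM}. Working with a graph before knowing that it
is single-valued is customary in the theory of linear relations
\cite[Appendix A]{haase}. A different description of the domain of $\G$, for
densely defined operators on $L^1$, uses extensions of the operators to
non-integrable functions \cite{arlotti}, \cite[Chapter 6]{BA}. Our contribution
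is to take \eqref{e:idea} as the definition of the generator, which we have not
seen done before.

In Section~\ref{s:main} we state and prove the theorem. In
Section~\ref{s:boundary} we apply it to \eqref{e:bvp}. The last section contains
an example showing why the index in \eqref{e:idea} has to be shifted.

\section{Positive perturbations on abstract AL spaces}\label{s:main}

Throughout this section $\X$ is an AL space, that is, a real Banach lattice whose
norm is additive on the positive cone $\X_+$. We denote by $\alpha$ the linear
functional with $\alpha(u)=\|u\|$ for $u\in\X_+$. A linear operator is
\emph{positive} if it maps the nonnegative elements of its domain into $\X_+$.
An operator $(\A,\D(\A))$ is \emph{resolvent positive} if, for all large real
$\lambda$, the resolvent $R(\lambda,\A)=(\lambda-\A)^{-1}$ exists as a bounded
positive operator on $\X$. A \emph{substochastic semigroup} on a closed subspace
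$\X_0$ of $\X$ is a $C_0$-semigroup of positive operators on $\X_0$ that do not
increase the norm of nonnegative elements. The \emph{part} of an operator in
$\X_0$ is the operator obtained by intersecting its graph with $\X_0\times\X_0$.

The only result on semigroups that we use is the Hille--Yosida theorem for
contractions \cite[Theorem II.3.5 and Corollary III.5.5]{EN}. It states that if
$\G$ is densely defined in a Banach space, $(0,\infty)\subseteq\rho(\G)$ and
$\lambda\|R(\lambda,\G)\|\le1$ for all $\lambda>0$, then $\G$ generates a
$C_0$-semigroup of contractions, given by
\begin{equation}\label{e:euler}
\mathcal{P}(t)f=\lim_{n\to\infty}\bigl(\tfrac nt R(\tfrac nt,\G)\bigr)^nf,\quad t>0.
\end{equation}

Given linear operators $\A$ and $\B$ on a common domain $\D(\A)$, we call a
sequence $(u_n)_{n\ge0}$ in $\D(\A)$ \emph{admissible} if, with $u_{-1}=0$, both
series
\begin{equation}\label{e:pair}
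u=\sum_{n=0}^\infty u_n,\qquad g=\sum_{n=0}^\infty(\A u_n+\B u_{n-1})
\end{equation}
converge absolutely in $\X$. We write $\Gamma$ for the linear space of all pairs
$(u,g)$ so obtained. The following is \cite[Theorem 2.1]{TK}, with the
description of the generator added in the last sentence.

\begin{theorem}\label{th:main}
Suppose that $(\A,\D(\A))$ is resolvent positive on $\X$, that
$\B\colon\D(\A)\to\X$ is positive, and that
\begin{equation}\label{e:hyp}
\alpha(\A u+\B u)\le0,\quad u\in\D(\A)\cap\X_+.
\end{equation}
Put $\X_0=\overline{\D(\A)}$. Then the part of $\A+\B$ in $\X_0$ has an extension
$\G$ which generates a substochastic semigroup on $\X_0$ and satisfies
\begin{equation}\label{e:res}
R(\lambda,\G)f=\sum_{n=0}^\infty R(\lambda,\A)(\B R(\lambda,\A))^nf,
\quad f\in\X_0,\ \lambda>0.
\end{equation}
The graph of $\G$ is $\Gamma\cap(\X_0\times\X_0)$.
\end{theorem}

\begin{remark}
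One may think of $u_n$ as the mass that has jumped exactly $n$ times. It moves
according to $\A$ and is fed by $\B u_{n-1}$, so $g$ in \eqref{e:pair} is the
rate of change of the total $u$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{th:main}]
\emph{Step 1: the series.}
Let $\lambda>0$ be such that $R_\lambda=R(\lambda,\A)$ exists and is positive,
and put $T_\lambda=\B R_\lambda$. For $f\ge0$ and $u=R_\lambda f$, condition
\eqref{e:hyp} gives
$\lambda\|u\|+\|\B u\|=\alpha(\lambda u+\B u)\le\alpha(\lambda u-\A u)=\|f\|$.
Since $|R_\lambda f|\le R_\lambda|f|$ and $|T_\lambda f|\le T_\lambda|f|$, we get
\begin{equation}\label{e:basic}
\lambda\|R_\lambda f\|\le\|f\|-\|T_\lambda f\|,\quad f\in\X.
\end{equation}
This applies to every $\lambda>0$. Indeed, for large $\mu>\lambda$ we have
$(\mu-\lambda)\|R_\mu\|<1$ by \eqref{e:basic}, so that
$R_\lambda=\sum_{n\ge0}(\mu-\lambda)^nR_\mu^{n+1}$ exists and is positive.
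Replacing $f$ by $T_\lambda^nf$ in \eqref{e:basic} and adding, we obtain
\begin{equation}\label{e:sum}
\lambda\sum_{n=0}^\infty\|R_\lambda T_\lambda^nf\|\le\|f\|,\quad f\in\X.
\end{equation}
Hence $Q_\lambda f=\sum_{n\ge0}R_\lambda T_\lambda^nf$ defines a positive
operator $Q_\lambda\colon\X\to\X_0$ with $\lambda\|Q_\lambda\|\le1$.

\emph{Step 2: the graph.}
We claim that
\begin{equation}\label{e:graph}
\Gamma=\{(Q_\lambda f,\ \lambda Q_\lambda f-f):f\in\X\}
\quad\text{for every }\lambda>0.
\end{equation}
Consider the equations
\begin{equation}\label{e:rec}
\lambda u_n-(\A u_n+\B u_{n-1})=f_n,\quad n\ge0.
\end{equation}
They say that $u_n=R_\lambda(f_n+\B u_{n-1})$, so for any sequence $(f_n)$ in
$\X$ their unique solution is
\[
u_n=\sum_{k=0}^nR_\lambda T_\lambda^{n-k}f_k.
\]
If $(u_n)$ is admissible, then $\sum\|f_n\|<\infty$ by \eqref{e:rec}. Conversely,
let $\sum\|f_n\|<\infty$ and $f=\sum f_n$. By \eqref{e:sum} the double series
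$\sum_{j,k}R_\lambda T_\lambda^jf_k$ converges absolutely. Therefore $\sum u_n$
converges absolutely to $Q_\lambda f$ and, by \eqref{e:rec},
$\sum(\A u_n+\B u_{n-1})$ converges absolutely to $\lambda Q_\lambda f-f$. Since
$f$ can be any element of $\X$, this proves \eqref{e:graph}.

\emph{Step 3: the generator.}
For $u\in\D(\A)$ the sequence $(u,0,0,\dots)$ shows that
$(u,\A u+\B u)\in\Gamma$. By \eqref{e:graph},
$\lambda Q_\lambda u-u=Q_\lambda(\A u+\B u)$, which tends to $0$ as
$\lambda\to\infty$. Since $\lambda\|Q_\lambda\|\le1$, it follows that
\begin{equation}\label{e:approx}
\lim_{\lambda\to\infty}\lambda Q_\lambda f=f,\quad f\in\X_0.
\end{equation}
If $(0,g)\in\Gamma$ and $g\in\X_0$, then $Q_\lambda g=0$ for all $\lambda>0$ by
\eqref{e:graph}, and so $g=0$ by \eqref{e:approx}. Thus
$\Gamma\cap(\X_0\times\X_0)$ is the graph of an operator $\G$ in $\X_0$, and $\G$
extends the part of $\A+\B$. A pair in \eqref{e:graph} lies in $\X_0\times\X_0$
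exactly when $f\in\X_0$. Hence $\lambda-\G$ maps $\D(\G)$ bijectively onto $\X_0$
with inverse $Q_\lambda|_{\X_0}$, which is \eqref{e:res}. The domain $\D(\G)$ is
dense in $\X_0$ by \eqref{e:approx}. By the Hille--Yosida theorem $\G$ generates
a contraction semigroup on $\X_0$, and this semigroup is positive by
\eqref{e:euler}.
\end{proof}

\begin{remark}
The lattice structure served only to extend \eqref{e:basic} from $\X_+$ to $\X$.
Suppose that $\X$ is merely a real ordered Banach space with a closed generating
cone on which the norm is additive. Then
\[
\|f\|_1=\inf\{\|v\|+\|w\|: f=v-w,\ v,w\in\X_+\}
\]
is an equivalent norm (see \cite[Section 1]{ALM}) and agrees with $\|\cdot\|$ on
$\X_+$. Applying \eqref{e:basic} to $v$ and $w$ gives \eqref{e:basic} for all $f$
in this norm. So the same proof covers the setting of \cite[Remark 2.3]{TK}, and
the additional hypothesis made there on $\X_0$ is not needed.
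\end{remark}

\section{Perturbed boundary conditions}\label{s:boundary}

We now return to \eqref{e:bvp}. Let $L^1$ and $L^1_\partial$ be the spaces of
integrable functions on $\sigma$-finite measure spaces $(E,m)$ and
$(E_\partial,m_\partial)$. Let $\D$ be a linear subspace of $L^1$ and let
$A,B\colon\D\to L^1$ and $\Psi_0,\Psi\colon\D\to L^1_\partial$ be linear. The
hypotheses are those of \cite[Section 3]{TK}.

\begin{assumption}\label{a:boundary}
The restriction $A_0$ of $A$ to $\ker\Psi_0$ generates a substochastic semigroup
on $L^1$. For all large $\lambda$ there is a positive operator
$\Psi(\lambda)\colon L^1_\partial\to\ker(\lambda-A)$ such that
$\Psi_0\Psi(\lambda)$ is the identity. The operators $B$ and $\Psi$ are positive,
and
\[
\int_E(Af+Bf)\,dm+\int_{E_\partial}(\Psi f-\Psi_0f)\,dm_\partial\le0,
\quad 0\le f\in\D.
\]
\end{assumption}

The first assertion below is due to \cite{GTK}, and its reduction to
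Theorem~\ref{th:main} is taken from \cite{TK}. The second is the form that
\eqref{e:idea} takes here.

\begin{theorem}\label{th:boundary}
Under Assumption~\ref{a:boundary}, the restriction of $A+B$ to
$\ker(\Psi_0-\Psi)$ has an extension $G$ that generates a substochastic semigroup
on $L^1$. A pair $(f,g)$ belongs to the graph of $G$ if and only if
\[
f=\sum_{n=0}^\infty f_n,\qquad g=\sum_{n=0}^\infty(Af_n+Bf_{n-1}),
\]
with absolute convergence in $L^1$, for some $f_n\in\D$ such that $f_{-1}=0$ and
$\Psi_0f_n=\Psi f_{n-1}$ for all $n\ge0$.
\end{theorem}

\begin{proof}
Take $\X=L^1\times L^1_\partial$ with the sum norm, $\D(\A)=\D\times\{0\}$, and
\[
\A(f,0)=(Af,-\Psi_0f),\qquad \B(f,0)=(Bf,\Psi f).
\]
For large $\lambda$ the operator $\lambda-\A$ is injective, because $\lambda-A_0$
is, and it has the right inverse
$(h,h_\partial)\mapsto(R(\lambda,A_0)h+\Psi(\lambda)h_\partial,0)$. This inverse
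is positive and therefore bounded. Hence Theorem~\ref{th:main} applies, with
$\X_0=L^1\times\{0\}$, which we identify with $L^1$. The part of $\A+\B$ in
$\X_0$ is $A+B$ on $\ker(\Psi_0-\Psi)$, and we put $G=\G$.

For $u_n=(f_n,0)$ we have
\[
\A u_n+\B u_{n-1}=(Af_n+Bf_{n-1},\ \Psi f_{n-1}-\Psi_0f_n),
\]
so every pair described in the theorem lies in the graph of $G$. Conversely, let
$Gf=g$ and solve \eqref{e:rec} with right-hand sides $(\lambda f-g,0),0,0,\dots$.
By Step 2 the solution $(u_n)$ is admissible and represents $(f,g)$. By
\eqref{e:rec} each $\A u_n+\B u_{n-1}$ lies in $\X_0$, which means that
$\Psi_0f_n=\Psi f_{n-1}$.
\end{proof}

\section{An example}

Without the shift of the index, \eqref{e:pair} would produce only pairs in the
closure of the graph of $\A+\B$. The classical explosive process shows that the
shift produces more.

\begin{example}[Pure birth process]
Let $\X=\ell^1$ with unit vectors $e_0,e_1,\dots$, and let $q_n>0$ satisfy
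$\sum1/q_n<\infty$. On the set of $v=(v_n)\in\ell^1$ with
$\sum q_n|v_n|<\infty$ define
\[
\A v=-\sum_{n=0}^\infty q_nv_ne_n,\qquad \B v=\sum_{n=0}^\infty q_nv_ne_{n+1}.
\]
Then $\alpha(\A v+\B v)=0$ on $\D(\A)$, and Theorem~\ref{th:main} applies with
$\X_0=\X$. For $u_n=e_n/q_n$ we have $\A u_0=-e_0$ and $\A u_n+\B u_{n-1}=0$ for
$n\ge1$. Hence $u=(1/q_n)_{n\ge0}$ belongs to $\D(\G)$ and $\G u=-e_0$. Since
$\alpha(\G u)=-1$, the semigroup loses mass and $\G$ is a proper extension of the
closure of $\A+\B$.
\end{example}

\end{document}
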